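\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\lgr}{\mathbb{Z}_2\wr\mathsf{G}}
\newcommand{\lgrp}{\mathbb{Z}_2\wr\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\entr}{\mathsf{h}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{corA}{Corollary \ref{cor:pi}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

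\title{Lamplighter Random Walks:\\ the Poisson Boundary via Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short, self-contained proof of the main theorem of the
thesis of {\sc Sava}~\cite[Theorem 4.2.1]{Thesis}, which identifies the
Poisson boundary of lamplighter random walks over transitive graphs.

Place a lamp at every vertex of an infinite transitive graph $\G$. A
\emph{lamplighter random walk} (LRW) is a Markov chain $Z_n=(\eta_n,X_n)$, in
which a walker $X_n$ moves through $\G$ and alters a finitely supported
configuration $\eta_n:\G\to\Z_2$. If the \emph{base random walk} $(X_n)$ is
transient and the steps have finite first moment, the lamps settle down to a
\emph{limit configuration} $\eta_\infty$. The problem is to show that no other
information about the walk survives at infinity.

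\subsection*{Overview}

\emph{Section \ref{sec:basic}} fixes the notation, and \emph{Section
\ref{sec:conv}} deals with convergence. In \emph{Section \ref{sec:poisson}} we
prove the following.

\begin{thmA}
If an LRW on $\lgr$ is irreducible and homogeneous, has finite first moment
and has a transient base walk, then its Poisson boundary is the space of
configurations with the law of $\eta_\infty$.
\end{thmA}

In the thesis, $(X_n)$ converges to a point $X_\infty$ of a boundary
$\partial\G$. The Poisson boundary is described there by the set $\Pi$ of
pairs $(\zeta,\mathfrak u)$ such that $\mathfrak u\in\partial\G$ and the
support of the configuration $\zeta$ has no accumulation point other than
$\mathfrak u$. That description follows at once, and the strips and
half-spaces assumed in the thesis are not needed.

\begin{corA}
Suppose also that $X_n\to X_\infty\in\partial\G$ almost surely, and let
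$\nu_\infty$ be the law of $(\eta_\infty,X_\infty)$. Then
$(\Z_2^{\G}\times\partial\G,\nu_\infty)$ is the Poisson boundary. In
particular, so is $(\Pi,\nu_\infty)$ whenever $\nu_\infty$ is a distribution
on $\Pi$.
\end{corA}

The statement of \cite[Theorem 4.2.1]{Thesis} presupposes that $\nu_\infty$
is a distribution on $\Pi$. This comes from \cite[Theorem 3.2.3]{Thesis},
whose proof uses that $(X_n)$ has positive rate of escape, although this is
not among its listed hypotheses. We reprove it under that condition in
Proposition~\ref{prop:pi}. Example~\ref{ex:heis} shows that without the
condition one can have $\nu_\infty(\Pi)=0$. The first assertion of the
corollary holds even then.

The idea of the proof is to guess $\eta_n$ from $\eta_\infty$. The lamps lit
at time $n$ form a nearly connected set. By transience, this set has only
$o(n)$ contacts with the lamps lit later. It is therefore the cluster of the
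origin, in a percolation which favours the lamps lit in $\eta_\infty$, with a
probability whose exponential rate of decay is as small as we like. This gives
$H(Z_n\mid\eta_\infty)=o(n)$, which is enough. We use only the Markov property
and elementary facts about Shannon entropy; no result of boundary theory is
quoted in the proof.

\emph{Section \ref{sec:ex}} contains two examples. In \emph{Section
\ref{sec:lang}}, which is independent of the rest, we also shorten the proof
of the theorem on entropy sensitivity from the second part of the thesis.

We close the overview with the earlier work. The question whether
$\eta_\infty$ gives the Poisson boundary goes back to {\sc Kaimanovich and
Vershik}~\cite{KV}. {\sc Karlsson and Woess}~\cite{KaWo} treated trees, and
{\sc Sava}~\cite{Note,Thesis} developed their construction into the
Half-Space Method. These proofs rest on the Strip Criterion of {\sc
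Kaimanovich}~\cite{K00} and {\sc Kaimanovich and Woess}~\cite{KW}, which is
derived from the entropy criterion by means of bilateral paths. {\sc
Erschler}~\cite{E} settled the case of $\Z^d$, $d\ge5$, with finite third
moment. {\sc Lyons and Peres}~\cite{LP} treated all finitely generated base
groups when lamps are switched at bounded distance from the walker. Their
proof has three cases, according to the growth and the Liouville property of
the base.

The closest work is that of {\sc Frisch and Silva}~\cite{FS}. For random walks
on wreath products of finitely generated groups, Theorem~\ref{thm:main} is
contained in their Theorem~1.6. They first identify the boundary by
$\eta_\infty$ together with the Poisson boundary of the base, and then recover
the latter from $\eta_\infty$. Their paper also covers other lamp groups, and
its first step needs only finite entropy and stabilization of the lamps; we do
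not treat these cases. What is new here is the percolation argument. It
involves no boundary of the base and no division into cases, and it works on
every transitive graph.

Its ingredients have predecessors. That the future of the walk disturbs few
lamps near its past is exploited in \cite{LP,FS}. Counting connected sets by
comparison with percolation is a classical device, see {\sc
Kesten}~\cite[Chapter 5]{Ke}. The entropy of the range of a random walk was
related to the size of its boundary by {\sc Benjamini, Kozma, Yadin and
Yehudayoff}~\cite{BKYY}.

\section{Basic Facts and Preliminaries}\label{sec:basic}

\paragraph{Lamplighter Graphs.}
Let $\G$ be an infinite, connected graph of finite degree $D$, with a root $o$
and a transitive group $\Gamma$ of automorphisms. We write $d$ for graph
distances and $B(x,r)$ for balls in $\G$. Let $\Conf\subset\Z_2^{\G}$ be the
group of finitely supported configurations, with addition $\oplus$. The graph
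$\lgr$ has vertex set $\Conf\times\G$, and an edge either moves the walker to
a neighbour or switches the lamp at the walker's position. The group
$\lgrp=\Conf\rtimes\Gamma$ acts on it by
\[
(\phi,\gamma)(\eta,x)=(\phi\oplus T_\gamma\eta,\gamma x),
\qquad T_\gamma\eta(y)=\eta(\gamma^{-1}y).
\]
The first coordinate of this formula also defines an action on $\Z_2^{\G}$.

\paragraph{Lamplighter Random Walks.}
Let $Z_n=(\eta_n,X_n)$ be a Markov chain on $\lgr$ with transition
probabilities $p(z,z')$. Its law when started at $z$ is $\P_z$, and
$\P=\P_{z_0}$ for $z_0=(\mathbf 0,o)$. Put
\[
F_k=\supp(\eta_{k-1}\oplus\eta_k),\qquad \ell_k=d(Z_{k-1},Z_k).
\]
A geodesic from $Z_{k-1}$ to $Z_k$ projects to a path in $\G$ from $X_{k-1}$
to $X_k$ which has $\ell_k$ steps and visits all of $F_k$. Here and below,
paths in $\G$ may pause and repeat vertices. Note that $|F_k|\le\ell_k$.

\begin{assumption}\label{ass}
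The chain $(Z_n)$ is irreducible and homogeneous, that is,
$p(gz,gz')=p(z,z')$ for all $g\in\lgrp$. The first moment
$\lambda=\E\,\ell_1$ is finite, and $(X_n)$ is transient.
\end{assumption}

This assumption is in force in Sections \ref{sec:basic}--\ref{sec:poisson}.
By homogeneity, all $\ell_k$ have the same law.

\paragraph{The Poisson Boundary.}
Let $\Inv$ be the $\sigma$-algebra of shift-invariant events in the trajectory
space. An equivariant $\Inv$-measurable random variable (more precisely, its
target space with its law) \emph{is the Poisson boundary} if it generates
$\Inv$ up to $\P$-null sets. For $A\in\Inv$ we have
$\P(A)\ge p^{(n)}(z_0,z)\P_z(A)$, so by irreducibility
\begin{equation}\label{eq:null}
A\in\Inv,\ \P(A)=0\quad\Longrightarrow\quad\P_z(A)=0\ \text{ for all }z.
\end{equation}
Thus the starting point plays no role in the definition.

\paragraph{Entropy.}
Let $U$ be a random variable with countably many values. Apart from the chain
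rule, we need two standard consequences of the strict concavity of the
logarithm. The first is Gibbs' inequality: if $q_W\ge0$ depends measurably on
a random variable $W$ and $\sum_u q_W(u)\le1$, then
\begin{equation}\label{eq:gibbs}
H(U\mid W)\le\E\bigl[-\log q_W(U)\bigr].
\end{equation}
The second is that if $\J\subset\Inv$ and $H(U\mid\J)=H(U\mid\Inv)<\infty$,
then $U$ has the same conditional law given $\J$ as given $\Inv$.

Since $\lgr$ has degree $D+1$, we may take
$q(z)=\frac12(2D+2)^{-d(z_0,z)}$ in \eqref{eq:gibbs}. As $\lambda<\infty$,
this shows that $H(Z_1)<\infty$.

\section{Convergence to the Boundary}\label{sec:conv}

For groups, the first lemma is due to {\sc Kaimanovich}~\cite[Theorem
3.3]{K91} and {\sc Erschler}~\cite[Lemma 1.1]{E}. The second one is the usual
maximum principle argument for harmonic measures.

\begin{lemma}\label{lem:stab}
From any starting point, almost surely each lamp is switched only finitely
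often. Hence the pointwise limit $\eta_\infty=\lim\eta_n$ exists.
\end{lemma}

\begin{proof}
For each state $z$ choose $g_z\in\lgrp$ with $g_zz_0=z$, and let
$(\phi_k,\gamma_k)$, $k\ge1$, be independent copies of $g_{Z_1}$. By
homogeneity, $(\phi_1,\gamma_1)\cdots(\phi_n,\gamma_n)z_0$ is a model of the
LRW. In it, $X_n=\gamma_1\cdots\gamma_no$ and
$F_{n+1}=\gamma_1\cdots\gamma_n\supp\phi_{n+1}$. Reversing the order of the
i.i.d.\ factors, we get
\[
\sum_{n\ge0}\P[o\in F_{n+1}]
=\sum_{x\in\G}\P[x\in F_1]\sum_{n\ge0}\P[\gamma_n\cdots\gamma_1x=o].
\]
The inner sum is the expected number of visits to $o$ of the Markov chain
$(\gamma_n\cdots\gamma_1x)_n$. It is largest for the starting point $x=o$,
where it equals $\sum_n\P[X_n=o]<\infty$. Since $\E|F_1|\le\lambda$, the lamp
at $o$ is switched finitely often $\P$-almost surely. By \eqref{eq:null} this
holds for every starting point, and then by homogeneity for every lamp.
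\end{proof}

On trajectories without a limit we give $\eta_\infty$ a dummy value fixed by
$\lgrp$, so that it is $\Inv$-measurable and equivariant. For
$0\le j\le\infty$ and $r\ge1$, put
\[
\beta_j(r)=\max_{\zeta\in\Z_2^{\G}}\P[\eta_j=\zeta\text{ on }B(o,r)].
\]
Balls are finite, so $\beta_j(r)\to\beta_\infty(r)$ as $j\to\infty$.

\begin{lemma}\label{lem:atom}
The law of $\eta_\infty$ has no atoms, and $\beta_\infty(r)\to0$ as
$r\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\zeta$ is an atom of largest mass $m>0$. The function
$z\mapsto\P_z[\eta_\infty=\zeta]=\P[\eta_\infty=g_z^{-1}\zeta]$ is harmonic
and attains its maximum at $z_0$. By irreducibility it is constant. Taking
$z=(\phi,o)$, we find that $\phi\oplus\zeta$ has mass $m$ for each of the
infinitely many $\phi\in\Conf$, which is absurd.

So the continuous functions
$\zeta\mapsto\P[\eta_\infty=\zeta\text{ on }B(o,r)]$ decrease to $0$ on the
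compact space $\Z_2^{\G}$. By Dini's theorem they do so uniformly.
\end{proof}

\paragraph{The Boundary $\Pi$.}
This paragraph serves only to locate the limit, and is not used in the proof
of Theorem~\ref{thm:main}. Let $\G\cup\partial\G$ be a Hausdorff space to
which the action of $\Gamma$ extends by homeomorphisms. As in \cite{Thesis},
call $\partial\G$ \emph{weakly projective} if
$x_n\to\mathfrak u\in\partial\G$ and $d(x_n,y_n)/d(o,x_n)\to0$ together imply
$y_n\to\mathfrak u$.

\begin{proposition}\label{prop:pi}
Let $\partial\G$ be weakly projective. If almost surely
$X_n\to X_\infty\in\partial\G$ and $\lim d(o,X_n)/n>0$, then almost surely
$(\eta_\infty,X_\infty)\in\Pi$.
\end{proposition}

\begin{proof}
We argue as in \cite{KaWo,Thesis}. By the Borel--Cantelli lemma,
$\ell_n/n\to0$ almost surely. For every choice of $y_n\in F_n\cup\{X_n\}$ we
have $d(X_n,y_n)\le\ell_n$, and hence $y_n\to X_\infty$. Therefore each
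neighbourhood of $X_\infty$ contains $F_n$ for all large $n$. It then contains
all but finitely many points of $\supp\eta_\infty$.
\end{proof}

\section{Poisson Boundary of LRW}\label{sec:poisson}

\subsection{The Entropy Criterion}

The next lemma is the elementary half of the criterion of {\sc
Kaimanovich}~\cite[Theorem 4.6]{K00}; see \cite{KW} for homogeneous chains. We
include the standard proof.

\begin{lemma}\label{lem:crit}
If $H(Z_n\mid\eta_\infty)=o(n)$, then $\eta_\infty$ generates $\Inv$ up to
null sets.
\end{lemma}

\begin{proof}
Let $\J$ be $\sigma(\eta_\infty)$ or $\Inv$, and write
$Z_{[n]}=(Z_0,\dots,Z_n)$. The events in $\J$ are shift-invariant, and $\lgrp$
maps $\J$ to itself. So the Markov property and homogeneity give
$H(Z_{k+1}\mid Z_{[k]},\J)=H(Z_1\mid\J)$. Also, $Z_{[n]}$ and $\J$ are
independent given $Z_n$. Using the chain rule in two ways, we obtain
\[
nH(Z_1\mid\J)=H(Z_{[n]}\mid\J)=H(Z_n\mid\J)+H(Z_{[n]}\mid Z_n),
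\]
where all terms are finite. Subtracting the two cases yields
\[
0\le n\bigl(H(Z_1\mid\eta_\infty)-H(Z_1\mid\Inv)\bigr)
\le H(Z_n\mid\eta_\infty)=o(n).
\]
Hence the bracket vanishes, and
$H(Z_{[n]}\mid\eta_\infty)=H(Z_{[n]}\mid\Inv)$ for every $n$. Thus
$\P[A\mid\eta_\infty]=\P[A\mid\Inv]$ for all cylinder sets $A$, and so for all
events $A$. For $A\in\Inv$ this says that $\one_A=\P[A\mid\eta_\infty]$ almost
surely.
\end{proof}

\subsection{The Percolation Method}

Fix an integer $r\ge1$ and $0<\eps\le\frac12$. For $x,y\in\G$ let
\[
w(x,y)=\min\bigl\{1,(2D)^{4r+1-d(x,y)}\bigr\},\qquad K=\sum_{y\in\G}w(x,y).
\]
The number $K$ depends on $r$, but not on $x$ or $\eps$. It is finite because
a sphere of radius $s$ has at most $D^s$ points.

Given $\zeta\in\Z_2^{\G}$, declare each ordered pair $(x,y)$ of distinct
vertices to be an \emph{open arrow}, independently, with probability
\[
\theta(x,y)=
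\begin{cases}
(1-\eps)\,w(x,y),&\text{if }\zeta(y)=1,\\
\eps\,w(x,y),&\text{if }\zeta(y)=0.
\end{cases}
\]
For a finite set $V\subset\G$, let $q_\zeta(V)$ be the probability that $V$ is
exactly the set of vertices reachable from $o$ along open arrows. These events
are disjoint, so $\sum_Vq_\zeta(V)\le1$.

\begin{lemma}\label{lem:perc}
Let $o=x_0,x_1,\dots,x_N$ be a path in $\G$, and let
$o\in V\subset\{x_0,\dots,x_N\}$. Put
\[
M=\bigl|\{i:d(x_i,V)>2r\}\bigr|,\qquad
Q=\sum_{x\in V}\ \sum_{y\in V\triangle\supp\zeta}w(x,y).
\]
Then
\[
-\log q_\zeta(V)\le M\log(2D)+2\eps(K+1)|V|+Q/\eps .
\]
\end{lemma}

\begin{proof}
Delete the $M$ terms of the path which are farther than $2r$ from $V$, and
move each remaining term to a nearest point of $V$. The new sequence starts at
$o$, stays in $V$ and visits all of $V$. If $m$ terms were deleted between two
of its consecutive terms, then these two are at distance at most $4r+1+m$. So
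the product of $w$ over all consecutive pairs is at least $(2D)^{-M}$.

For each $y\in V\setminus\{o\}$, select the arrow by which the new sequence
first enters $y$. The reachable set is $V$ as soon as the following two
independent events occur. To estimate them, split
$Q=Q_{\rm in}+Q_{\rm out}$ according to whether $y\in V$ or $y\notin V$.

\emph{All selected arrows are open.} The selected arrows have distinct
endpoints. Since $w(y,y)=1$, at most $Q_{\rm in}$ points $y\in V$ have
$\zeta(y)=0$. As $w\le1$, the event has probability at least
\[
(2D)^{-M}(1-\eps)^{|V|}\eps^{Q_{\rm in}}
\ge(2D)^{-M}\exp\bigl(-2\eps|V|-Q_{\rm in}/\eps\bigr).
\]

\emph{No arrow from $V$ to $\G\setminus V$ is open.} We have
$-\log(1-\theta)\le\theta/(1-\theta)$. For the arrow $(x,y)$, this is at most
$2\eps\,w(x,y)$ if $\zeta(y)=0$, and at most $w(x,y)/\eps$ if $\zeta(y)=1$. So
the event has probability at least
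\[
\exp\bigl(-2\eps K|V|-Q_{\rm out}/\eps\bigr).
\]
Multiplying the two bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the space $\Z_2^{\G}$ with the law of
$\eta_\infty$ is the Poisson boundary of $(Z_n)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:perc} to $\zeta=\eta_\infty$, to the set
\[
V_n=\supp\eta_n\cup\{o,X_n\},
\]
and to the path obtained by joining the projections of geodesics from
$Z_{k-1}$ to $Z_k$, for $k=1,\dots,n$. Call the resulting quantities $M_n$ and
$Q_n$. The path has $\ell_1+\dots+\ell_n$ steps, so $\E|V_n|\le1+\lambda n$.

Given $V_n$, there are at most $4|V_n|$ possibilities for $Z_n$: one has to
choose $X_n\in V_n$ and the states of the lamps at $o$ and $X_n$. Hence
$H(Z_n\mid V_n)\le\log(4+4\lambda n)$. Bounding $H(V_n\mid\eta_\infty)$ by
\eqref{eq:gibbs} and Lemma~\ref{lem:perc}, we get
\begin{equation}\label{eq:main}
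H(Z_n\mid\eta_\infty)\le\log(2D)\,\E M_n+2\eps(K+1)(1+\lambda n)
+\frac{\E Q_n}{\eps}+\log(4+4\lambda n).
\end{equation}

\emph{Step 1: most of the path is near a lit lamp.} The $k$-th step
contributes $\ell_k$ terms to the path, all within distance $\ell_k$ of $X_k$.
Therefore
\[
M_n\le\sum_{k=1}^n\ell_k\Bigl(\one[\ell_k>r]
+\one[\eta_n=0\text{ on }B(X_k,r)]\Bigr).
\]
Given $Z_0,\dots,Z_k$, the last event requires the next $n-k$ steps to produce
one prescribed pattern on $B(X_k,r)$. By homogeneity, its conditional
probability is at most $\beta_{n-k}(r)$. Since
$\beta_j(r)\to\beta_\infty(r)$,
\[
\limsup_{n\to\infty}\frac{\E M_n}{n}
\le\E[\ell_1;\ell_1>r]+\lambda\beta_\infty(r).
\]

\emph{Step 2: the future hardly touches the past.} The pairs $(x,y)$ with $x$
or $y$ in $\{o,X_n\}$ contribute at most $4K$ to $Q_n$. In every other pair,
$x\in F_k$ for some $k\le n$, and $\eta_n(y)\ne\eta_\infty(y)$. Therefore
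\[
Q_n\le4K+\sum_{k=1}^n\ \sum_{x\in F_k}\sum_{y\in\G}
w(x,y)\,\one[\eta_n(y)\ne\eta_\infty(y)].
\]
By the Markov property at time $k-1$ and homogeneity, the $k$-th summand has
expectation $a_{n-k+1}$, where
\[
a_j=\E\sum_{x\in F_1}\sum_{y\in\G}w(x,y)\,\one[\eta_j(y)\ne\eta_\infty(y)].
\]
Without the indicators this expectation is $K\,\E|F_1|<\infty$, and each
indicator tends to $0$ by Lemma~\ref{lem:stab}. So $a_j\to0$ by dominated
convergence, and $\E Q_n=o(n)$.

Inserting both steps into \eqref{eq:main} gives
\[
\limsup_{n\to\infty}\frac{H(Z_n\mid\eta_\infty)}{n}
\le\log(2D)\Bigl(\E[\ell_1;\ell_1>r]+\lambda\beta_\infty(r)\Bigr)
+2\eps(K+1)\lambda .
\]
Let first $\eps\to0$ and then $r\to\infty$. The right-hand side tends to $0$
by Lemma~\ref{lem:atom} and because $\lambda<\infty$. Lemma~\ref{lem:crit}
completes the proof.
\end{proof}

\begin{corollary}\label{cor:pi}
Suppose also that $X_n\to X_\infty\in\partial\G$ almost surely, and let
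$\nu_\infty$ be the law of $Z_\infty=(\eta_\infty,X_\infty)=\lim Z_n$. Then
$(\Z_2^{\G}\times\partial\G,\nu_\infty)$ is the Poisson boundary of $(Z_n)$.
In particular, so is $(\Pi,\nu_\infty)$ whenever $\nu_\infty$ is a
distribution on $\Pi$.
\end{corollary}

\begin{proof}
The limit $Z_\infty$ is equivariant, and
$\sigma(\eta_\infty)\subset\sigma(Z_\infty)\subset\Inv$. By
Theorem~\ref{thm:main}, the three $\sigma$-algebras agree up to null sets.
\end{proof}

\section{Examples}\label{sec:ex}

Theorem~\ref{thm:main} applies directly to the transient base walks studied in
\cite{Thesis}: on graphs with infinitely many ends, on hyperbolic graphs, and
on $\Z^d$ for $d\ge3$, with or without drift. We look at two cases with zero
rate of escape.

\begin{example}[One Fixed End]
Let $\G$ be a homogeneous tree of degree at least $3$, and let $\Gamma$ fix an
end. An irreducible homogeneous walk on $\G$ with finite first moment is
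transient, whatever its modular drift; see {\sc Cartwright, Kaimanovich and
Woess}~\cite{CKW}. So the Poisson boundary of every irreducible homogeneous
LRW with finite first moment is given by $\eta_\infty$. For zero drift, the
thesis proves this for nearest neighbour walks, by a separate argument with
cut points, and conjectures it for bounded range. That conjecture was proved
in \cite[Section 3]{LP}. Here no bound on the range is needed.
\end{example}

\begin{example}[A Limit Outside $\Pi$]\label{ex:heis}
Let $\Gamma$ be the Heisenberg group, that is, $\Z^3$ with the product
$(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab')$. Let $\G$ be its Cayley graph for the
generators $(\pm1,0,0)$ and $(0,\pm1,0)$. It is well known that for
$x=(a,b,c)$ the quantity $N(x)=1+a^2+b^2+|c|$ is comparable with $1+d(o,x)^2$.
Attach the boundary $\partial\G=[-1,1]$, with $x_n\to\mathfrak u$ if
$N(x_n)\to\infty$ and $c_n/N(x_n)\to\mathfrak u$. Moving $x$ by a distance
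$o(d(o,x))$, or multiplying it on the left by a fixed element, changes $c$ and
$N(x)$ by $o(N(x))$. So $\partial\G$ is weakly projective, and the action of
$\Gamma$ extends by the identity on $\partial\G$.

At each step the lamplighter at $x$ does one of the following, with equal
probabilities:
\begin{itemize}
\item move to a uniformly chosen neighbour;
\item move to $x\cdot(0,0,J)$, where $\P[J\ge t]=t^{-3/5}$ for $t=1,2,\dots$;
\item select the lamp at $x\cdot(R,0,0)$, where $\P[R\ge t]=t^{-11/10}$ for
$t=1,2,\dots$, and switch it if a fair coin shows heads.
\end{itemize}
This LRW is irreducible and homogeneous. It has finite first moment, since
$\E\sqrt J$ and $\E R$ are finite.

Write $X_n=(a_n,b_n,c_n)$. Almost surely $|a_n|+|b_n|\le n^{1/2+o(1)}$, so the
steps of the first kind contribute at most $n^{3/2+o(1)}$ to $|c_n|$. The
jumps $J$ contribute $n^{5/3+o(1)}$. Hence $X_n\to1$, and in the same way the
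reversed walk tends to $-1$. The strip $\G$ has polynomial growth. The sets
$x\cdot\{c>0\}$ and their complements are equivariant half-spaces which
separate $1$ from $-1$. Thus all listed hypotheses of \cite[Theorems 3.2.3 and
4.2.1]{Thesis} hold.

However, $\sum n^{-99/100}=\infty$, so for infinitely many $n$ the $n$-th step
selects a lamp with $R\ge n^{9/10}$. These lamps $(a_n+R,b_n,c_n)$ converge to
$0\in\partial\G$, because $9/5>5/3$. Given everything except the coins, the
selected lamps are finally on with probability $\frac12$, independently of
each other. So $\supp\eta_\infty$ accumulates at $0\ne X_\infty$, and
$\nu_\infty(\Pi)=0$.
\end{example}

\section{Languages on Labelled Graphs}\label{sec:lang}

Let $X$ be a strongly connected directed graph whose edges are labelled by a
finite alphabet $\Sigma$. Suppose that it is \emph{deterministic}: the edges
leaving a vertex have distinct labels. Suppose also that it is \emph{uniformly
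connected}: for some $\kappa$, each edge $x\to x'$ admits a path from $x'$ to
$x$ of length at most $\kappa$. Let $L_{x,y}$ be the set of labels of paths
from $x$ to $y$, and put
\[
\entr(L)=\limsup_{n\to\infty}\frac1n\log|L\cap\Sigma^n|,\qquad
\entr=\sup_{x,y}\entr(L_{x,y}).
\]
Let $F$ be a finite set of non-empty words which is \emph{relatively dense}:
for some $k$, each vertex is the start of a path of length $k$ whose label has
a factor in $F$. (This is equivalent to the definition in \cite{Thesis}, since
paths can be prolonged.) Let $L^F_{x,y}$ consist of the words in $L_{x,y}$
with no factor in $F$. As $X$ contains a cycle, $0\le\entr\le\log|\Sigma|$.

The following is \cite[Theorem 9.1.5]{Thesis}, due to {\sc Huss, Sava and
Woess}~\cite{HSW}, with the gap made explicit. We keep their division of paths
into blocks and their Harnack inequality. The only change is that a generating
function replaces Pruitt's theorem on eigenfunctions and the $h$-transform.

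\begin{theorem}
$\displaystyle\sup_{x,y}\entr(L^F_{x,y})
\le\entr-\frac1k\,e^{-(\kappa+1)k\entr}<\entr.$
\end{theorem}

\begin{proof}
Fix $y$ and $0<t<e^{-\entr}$. Give a path of length $n$ the weight $t^n$, and
let $g(x)$ be the total weight of the paths from $x$ to $y$. These paths have
distinct labels, so $g(x)<\infty$.

Take a path of length $k$ from $x$ whose label has a factor in $F$, and let
$x'$ be its endpoint. One can return from $x'$ to $x$ in at most $\kappa k$
steps, and $t<1$. Hence $t^kg(x')\ge c\,g(x)$ with $c=t^{(\kappa+1)k}$. So,
summing over the paths $\pi$ of length $k$ from $x$ whose labels have no
factor in $F$, and writing $\pi^+$ for the endpoint, we get
\[
\sum_\pi t^kg(\pi^+)\le g(x)-t^kg(x')\le(1-c)\,g(x)\qquad\text{for all }x.
\]
Iteration gives
$t^n|L^F_{x,y}\cap\Sigma^n|\le(1-c)^{\lfloor n/k\rfloor}g(x)$. Thus
$\entr(L^F_{x,y})\le-\log t-c/k$, and it remains to let $t\to e^{-\entr}$.
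\end{proof}

\end{document}
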